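\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{A Short Proof of the Semi-Kotzig Frame Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ye and Zhang proved that six even subgraphs suffice to double cover a
cubic graph that has a semi-Kotzig frame with at most one non-circuit
component. We give a short direct proof. Color the frame so that as few
of the remaining edges as possible join color $1$ to color $2$. A single
color switch shows that these edges lie in an even subgraph avoiding
color $0$, and a parity count completes the cover. No induction or
reduction of the graph is needed. The argument also extends a theorem of
Fleischner, H\"aggkvist and Hoffmann-Ostenhof from Kotzig frames to
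semi-Kotzig frames.
\end{abstract}

\section{Introduction}

Graphs are finite and may have parallel edges. A {\em circuit} is a
connected graph with all degrees equal to $2$, and a graph is {\em even}
if all its degrees are even. We identify an even subgraph with its edge
set, so a symmetric difference of even subgraphs is again even. A {\em
$k$-even-subgraph double cover} of a graph is a list of $k$ even
subgraphs, possibly empty or repeated, in which every edge occurs exactly
twice.

Szekeres \cite{Sz} and Seymour \cite{Se} conjectured that every
bridgeless graph has such a cover for some $k$. A proof with $k=8$ was
given by OpenAI in 2026; see Oum's exposition \cite{Oum}. To our
knowledge it is still open whether $k=6$ always suffices. The results
below obtain $k=6$ from a suitable spanning subgraph.

\subsection*{Semi-Kotzig graphs and frames}

In a cubic graph properly edge-colored with $0,1,2$, the edges colored
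$1$ or $2$ form disjoint circuits. To {\em switch} one of these circuits
is to interchange $1$ and $2$ on it.

\begin{defi}
A proper edge-coloring of a cubic graph with $0,1,2$ is {\em Kotzig} if
any two color classes form a Hamilton circuit. It is {\em semi-Kotzig}
if, after any set of switches (including the empty set), the edges
colored $0$ or $1$ form a Hamilton circuit, and so do the edges colored
$0$ or $2$. A cubic graph is {\em Kotzig} or {\em semi-Kotzig} if it has
a coloring of that kind.
\end{defi}

\begin{defi}
A {\em semi-Kotzig frame} of a cubic graph $G$ is a spanning subgraph $H$
such that $G/H$ is even and each component of $H$ is a circuit or a
subdivision of a semi-Kotzig graph. A {\em Kotzig frame} is defined in
the same way from Kotzig graphs.
\end{defi}

Every Kotzig graph is semi-Kotzig. The existence of a $6$-even-subgraph
double cover was announced by Goddyn \cite{Go} for connected semi-Kotzig
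frames. H\"aggkvist and Markstr\"om \cite{HM} proved it for Kotzig frames
with at most one non-circuit component, and also when that component comes
from one of two larger subclasses of the semi-Kotzig graphs. The theorem
that we reprove contains these results.

\begin{thm}[Ye and Zhang, \cite{YZ}]\label{main}
Every bridgeless cubic graph having a semi-Kotzig frame with at most one
non-circuit component has a $6$-even-subgraph double cover.
\end{thm}

\subsection*{Earlier proofs}

Ye and Zhang take a minimum counterexample to an auxiliary decomposition
statement. Two reductions, each deleting edges and suppressing vertices,
show that a certain contracted graph is a forest. They recolor along this
forest, and then obtain the cover from three $3$-edge-colorable suppressed
graphs. Fleischner, H\"aggkvist and Hoffmann-Ostenhof \cite{FHH} treat
Kotzig frames by a related method: they choose an acyclic $T$-join in an
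auxiliary graph and apply a switching theorem to it. Both proofs first
produce a forest and then fit the coloring to it.

We choose the coloring first, by an extremal condition. One switch
(Claim~1 below) then replaces the induction, both reductions, the forest
and the recoloring along it, and the whole argument takes place in $G$.
The extremal condition is the familiar one from maximum cuts and signed
graphs, and the sum of circuits in Claim~1 is a standard device from flow
theory (see \cite{Ja}). From the earlier proofs we keep the plan of
finding two even subgraphs for each pair of colors \cite{HM,YZ,FHH}, and
the parity count of Claim~2 \cite{YZ}.

\section{Proof of Theorem \ref{main}}

We need only the usual parity criterion for $T$-joins, in the following
form.

\begin{lemma}\label{join}
Let $X$ be a subgraph of $G$, and let $N\subseteq E(G)-E(X)$ be a matching
with all its ends in $X$. There is an even subgraph $D$ of $G$ with
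$D-E(X)=N$ if and only if each component of $X$ contains an even number of
ends of $N$.
\end{lemma}

\begin{proof}
We are asking for a set $J\subseteq E(X)$ whose odd-degree vertices are
exactly the ends of $N$. The condition is necessary by the handshake
lemma. If it holds, pair the ends within each component of $X$, join each
pair by a path in $X$, and let $J$ be the symmetric difference of these
paths.
\end{proof}

\noindent{\bf Preparation of the proof.}
Let $H$ be the given frame of $G$. Then $M=E(G)-E(H)$ is a matching, and
each component of $H$ contains an even number of ends of $M$, since $G/H$
is even.

Give the non-circuit component, if there is one, a semi-Kotzig coloring,
with each subdivided edge keeping its color along its whole length. Color
each circuit component entirely $1$ or entirely $2$. Each end of an edge
of $M$ meets two edges of $H$ of the same color, and we give it that
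color. Let $E_i$ be the set of edges of $H$ colored $i$, and put
\[
C_0=E_1\cup E_2,\qquad C_1=E_0\cup E_1,\qquad C_2=E_0\cup E_2 .
\]
Each $C_i$ is a union of disjoint circuits. Switching any circuits of
$C_0$ gives another coloring of the kind just described.

Call an edge of $M$ {\em mixed} if one end has color $1$ and the other has
color $2$. {\em Choose the coloring so that the set $B$ of mixed edges is
as small as possible.}

\medskip
\noindent{\bf Claim 1.} {\sl Some even subgraph $D_0$ of $G-E_0$ contains
$B$.}

\medskip
Let $L=G-E_0-B$, and suppose that a component of $L$ contains exactly one
end of some $e\in B$. Each circuit of $C_0$ lies inside this component or
is disjoint from it. Switch all those inside it. Then $e$ is no longer
mixed. No edge of $M-B$ becomes mixed, because such an edge belongs to $L$
and so has both ends or neither end in the component. This contradicts the
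choice of the coloring.

Hence, for each $e\in B$, there is a circuit through $e$ in $L+e$. Take
one for each $e$, and let $D_0$ be their symmetric difference. \qed

\medskip
Put $M_0=D_0\cap M$. Let $M_2$ consist of the edges of $M-M_0$ with an end
colored $2$, and let $M_1=M-M_0-M_2$. All mixed edges are in $M_0$. So,
for $\mu\in\{1,2\}$, every end of $M_\mu$ has color $0$ or $\mu$, and
therefore lies on $C_\mu$.

\medskip
\noindent{\bf Claim 2.} {\sl For $\mu\in\{1,2\}$, each circuit of $C_\mu$
contains an even number of ends of $M_\mu$.}

\medskip
A circuit component of $H$ colored $\mu$ contains an even number of ends
of $M$. It also contains an even number of ends of $M_0$, by
Lemma~\ref{join} with $X=H$ and $D=D_0$. Its other ends of $M$ are exactly
its ends of $M_\mu$, so their number is even.

By the Hamilton property, $C_\mu$ has at most one further circuit, which
lies in the non-circuit component. Since $M_\mu$ has an even number of
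ends in total, the claim holds for that circuit too. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Claim~2 and Lemma~\ref{join} give even subgraphs $D_\mu$ with
$D_\mu-C_\mu=M_\mu$ for $\mu=1,2$. Also $D_0-C_0=M_0$, since $D_0$ avoids
$E_0$. Thus, for $i=0,1,2$, the two even subgraphs $D_i$ and $D_i\sd C_i$
together cover $M_i$ twice, $C_i$ once, and nothing else. Each edge of $M$
is in exactly one $M_i$, and each edge of $H$ is in exactly two of the
$C_i$. Therefore
\[
D_0,\quad D_0\sd C_0,\quad D_1,\quad D_1\sd C_1,\quad D_2,\quad D_2\sd C_2
\]
is a $6$-even-subgraph double cover of $G$. \qed

\bigskip
\noindent{\bf Remark.}
Ye and Zhang \cite{YZ} conjectured that Theorem~\ref{main} holds with any
number of non-circuit components. We used the restriction only in the
last paragraph of Claim~2, and a further case of the conjecture follows
easily.

Let $H$ be any semi-Kotzig frame. Color its components as above, but now
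allow a circuit component to be colored entirely $0$. Let $P$ be the set
of edges of $M$ with both ends colored $0$. Call $H$ {\em well connected}
if, for some such coloring, $E_0$ is contained in one component of
$H\cup P$. For Kotzig frames this is the condition of \cite{FHH}: name the
connecting color used there $0$, and give color $1$ to the circuit
components outside the connecting subgraph. The Kotzig case of the next
theorem is the main result of \cite{FHH}, and the idea of correcting
parities with the edges of $P$ comes from that paper.

\begin{thm}
Every cubic graph with a well connected semi-Kotzig frame has a
$6$-even-subgraph double cover.
\end{thm}

\begin{proof}
Start from a coloring as in the definition, and minimize $|B|$ by
switching circuits of $C_0$. This changes neither $E_0$ nor $P$. Claim~1
holds with the same proof, and we define $M_0,M_1,M_2$ as before. An edge
of $P$ is a whole component of $G-E_0$, so it is not in $D_0$. Hence
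$P\subseteq M_1$.

All components of $H\cup P$ but at most one are circuit components of $H$
colored $1$ or $2$. Those colored $1$ contain no end of $M_2$, and those
colored $2$ contain an even number, as in Claim~2. So the remaining
component also contains an even number. By Lemma~\ref{join}, there is an
even subgraph $Q$ with $Q-E(H\cup P)=M_2$.

Move the edges of $Q\cap P$ from $M_1$ to $M_2$. For $\mu=1,2$, the ends
of $M_\mu$ still lie on $C_\mu$. Now $M_0=D_0-E(H)$ and $M_2=Q-E(H)$. By
Lemma~\ref{join}, each component of $H$ contains an even number of ends of
$M_0$ and of $M_2$, and hence also of $M_1$. Since each component of $H$
contains at most one circuit of $C_\mu$, the statement of Claim~2 holds.
The six even subgraphs are obtained as before.
\end{proof}

\end{document}
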